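\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\keywords{Dehn surgery, characterizing slope, unknot, one-relator product}

\title[A characterization of local knots]{A Dehn surgery characterization of local knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a null-homologous knot in a closed three-manifold $Y$, and
suppose that a non-integral surgery on $K$, with slope $p/q$, has the
form $Y\# Z$. Assuming that $\Z/p$ is not a summand of $H_1(Y)$, we show
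that $K$ lies in a ball if $Y$ is atoroidal, or if $q\geq 7$. It follows
that these slopes characterize the unknot, the trefoils and the figure
eight knot in $Y$. The proof combines representations of one-relator
products with results from sutured manifold theory.
\end{abstract}

\maketitle

\section{Introduction}

Kronheimer, Mrowka, Ozsv\'ath and Szab\'o~\cite{KMOS} proved that each
non-trivial Dehn surgery on the unknot distinguishes it from all other
knots in $S^3$. The same question can be asked in any closed, oriented
three-manifold $Y$: if $K\subset Y$ is null-homologous and
$Y_{p/q}(K)\cong Y\# S^3_{p/q}(O)$, where $O$ is the unknot, must $K$ be
unknotted?

Gainullin~\cite{Gainullin} showed that the answer is yes when $Y$ is an
$L$-space. Hom and Lidman~\cite{HL} treated the slope $0$ in rational
homology spheres, and there are further results for null-homotopic
knots, due to Lackenby~\cite{Lack97} and Ni~\cite{Ni}. When $Y$ is
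irreducible and not Haken, non-integral slopes can be handled by the
theorems of~\cite{CGLS} and~\cite{BZ}. These results leave open the case
of a general knot and a non-zero slope in a Haken manifold which is not
an $L$-space.

Here we consider non-integral slopes. Call a knot {\em local} if it lies
in a ball. Every surgery on a local knot in $Y$ has the form $Y\# Z$,
and we prove a converse. Throughout, $\cong$ denotes
orientation-preserving diffeomorphism.

\begin{theorem}
\label{thm:Main}
Let $K$ be a null-homologous knot in a closed, oriented three-manifold
$Y$. Let $p$ and $q$ be relatively prime integers with $|p|,q\geq 2$,
such that $\Z/p$ is not a direct summand of $H_1(Y;\Z)$. Suppose either
that $Y$ contains no incompressible torus, or that $q\geq 7$. If
$Y_{p/q}(K)\cong Y\# Z$ for some three-manifold $Z$, then $K$ is local.
\end{theorem}

In the hyperbolic case there is also a volume inequality. For a manifold
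$E$ with torus boundary, we write $E(\gamma)$ for the Dehn filling along
the slope $\gamma$, and $\Delta$ for the distance between two slopes.
Let $\|\cdot\|$ denote simplicial volume, and $v_3$ the volume of a
regular ideal tetrahedron.

\begin{theorem}
\label{thm:Volume}
Let $E$ be a compact, oriented three-manifold with torus boundary.
Suppose that $E(\gamma)\cong N\# Z$, where $N$ is hyperbolic, and that
the core of the filling has non-zero component in $H_1(Z;\Z)$. If
$\Delta(\gamma,\mu)\geq 2$, then $v_3\|E(\mu)\|\geq \vol(N)$. If also
$E$ is irreducible and $E(\mu)$ is hyperbolic, then
$\vol(E(\mu))>\vol(N)$.
\end{theorem}

The slopes $1/n$ and $n$, which Theorem~\ref{thm:Main} omits, are tied
to the oriented knot complement conjecture~\cite[Problem
1.81(D)]{Kirby}, which is open (see~\cite{Lee} for recent progress).
Indeed, suppose that $J$ is a non-trivial null-homologous knot with
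$Y_{1/n}(J)\cong Y$. Then $1/n$ does not characterize the unknot in $Y$.
If $n\geq 2$ then neither does $n$, since surgery with this slope on a
suitable cable of $J$ gives $Y\# S^3_n(O)$, cf.~\cite{Gordon}.

The homological hypothesis excludes finitely many values of $p$ for each
$Y$, and it is vacuous if $H_1(Y;\Z)$ is torsion-free. We do not know
how to remove it. Nor do we settle the case where $Y$ is toroidal and
$2\leq q\leq 6$. For knots with hyperbolic exterior only $q=2,3$ remain,
since a reducible and a toroidal filling of a hyperbolic manifold are at
distance at most three~\cite{Oh,Wu}.

Together with the known characterizations in $S^3$,
Theorem~\ref{thm:Main} gives the following.

\begin{cor}
\label{cor:Char}
Let $Y$, $K$, $p$ and $q$ satisfy the hypotheses of
Theorem~\ref{thm:Main}, and let $J$ be the unknot, a trefoil or the
figure eight knot, placed in a ball in $Y$. If
$Y_{p/q}(K)\cong Y_{p/q}(J)$, then $K$ is isotopic to $J$.
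\end{cor}

For example, in a hyperbolic integer homology sphere, every slope $p/q$
with $|p|,q\geq 2$ characterizes each of these knots among all knots.

The idea of the proof of Theorem~\ref{thm:Main} is that the surgery
makes $G=\pi_1(Y)$ surject onto a group of the form
$(G*\Z/p)/\nc{w^q}$. Since the relator is a proper power,
representations of $G$ can be extended to this group, and then pulled
back to $G$. Repeating this, and applying the Hilbert basis theorem, we
find that $K$ is null-homotopic. Sutured manifold theory then finishes
the argument. The use of $\PSL$-representations of free products to
study reducible fillings is due to Boyer and Zhang~\cite{BZ}. For the
slope $0$, comparisons of the fundamental groups before and after
surgery appear in~\cite{DLVW} and~\cite{Ni}.

Section~\ref{sec:Background} collects the results which we quote. The
theorems and the corollary are proved in Section~\ref{sec:Proof}.

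\section{Background}
\label{sec:Background}

All three-manifolds are compact, connected and oriented, and all
surfaces are two-sided. A manifold is {\em irreducible} if every sphere
in it bounds a ball. An incompressible torus is {\em essential} if it is
not boundary parallel, and a manifold is {\em atoroidal} if it contains
no essential torus. Recall that the fundamental group of a closed Haken
manifold is infinite, torsion-free and residually finite~\cite{Hempel}.

\subsection{Reducible fillings}

The three parts of the next theorem are due, respectively, to Gordon and
Luecke~\cite{GL}, to Scharlemann~\cite{Scharlemann}, and to Culler,
Gordon, Luecke and Shalen~\cite[Section 2.4]{CGLS}. The distance in the
last part is computed in~\cite{Gordon}.

\begin{theorem}
\label{thm:Distance}
Let $X$ be irreducible with incompressible boundary, and let $\alpha$
and $\beta$ be slopes on a torus component of $\partial X$ with
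$\Delta(\alpha,\beta)\geq 2$.
\begin{enumerate}
\item $X(\alpha)$ and $X(\beta)$ are not both reducible.
\item If $X(\alpha)$ has compressible boundary, then $X(\beta)$ is
irreducible.
\item If $X(\alpha)$ and $X(\beta)$ are solid tori and $X$ is not
$T^2\times I$, then the core of the $\alpha$-filling is a cable of the
core of $X(\alpha)$, with winding number $b\geq 2$. The meridians of the
two solid tori are at distance $b^2\Delta(\alpha,\beta)$.
\end{enumerate}
\end{theorem}

A reducible filling of an irreducible manifold occurs along a boundary
slope. Thus, \cite[Theorem 2.0.3]{CGLS} gives the following.

\begin{theorem}
\label{thm:CGLS}
Let $E$ be irreducible, with boundary an incompressible torus and
$b_1(E)=1$. If $E(\gamma)$ is reducible, then one of the following
holds.
\begin{enumerate}
\item $E(\gamma)$ is a connected sum of two lens spaces.
\item $E$ contains a closed incompressible surface which remains
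incompressible in $E(\mu)$ whenever $\Delta(\gamma,\mu)\geq 2$.
\item $E(\gamma)\cong S^1\times S^2$, and $\gamma$ is torsion in
$H_1(E;\Z)$.
\end{enumerate}
\end{theorem}

We also need a special case of~\cite[Theorem 1.2]{BZ}.

\begin{theorem}
\label{thm:BZ}
Let $E$ be an irreducible, atoroidal manifold with torus boundary which
is not Seifert fibered. If $E(\gamma)$ is reducible and $\pi_1(E(\mu))$
is cyclic, then $\Delta(\gamma,\mu)\leq 1$.
\end{theorem}

\subsection{Sutured manifolds}

The following comes from Gabai's sutured manifold
hierarchies~\cite{Gabai}. For this form of it, see
Lackenby~\cite[Theorem A.21]{Lack97} and~\cite[Section 3]{Lack03}.

\begin{theorem}
\label{thm:Gabai}
Let $M$ be a three-manifold whose boundary is a possibly empty union of
tori. Let $K\subset M$ be a knot whose exterior $X$ is irreducible and
atoroidal, with $H_2(X,\partial M)\neq 0$. Then for all but at most one
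slope $\alpha$ on $K$, the manifold $X(\alpha)$ is irreducible, it is
not a solid torus, and the core of the filling has infinite order in
$\pi_1(X(\alpha))$.
\end{theorem}

\subsection{Small cancellation over free products}

We follow~\cite[Section V.9]{LS}. Let $|g|$ be the number of letters in
the normal form of an element $g$ of a free product $F$. The symmetrized
set $\mathcal R$ of a relator consists of the weakly cyclically reduced
conjugates of the relator and of its inverse. A {\em piece} is an
element $b$ for which two distinct elements of $\mathcal R$ have
semi-reduced factorizations $bc$ and $bc'$. (Semi-reduced means that the
last letter of $b$ may merge with the first letter of $c$, but may not
cancel it.) The condition $C'(1/6)$ requires that $|r|>6$ for all
$r\in\mathcal R$, and that $|b|<|r|/6$ whenever $r=bc$ is such a
factorization and $b$ is a piece.

\begin{theorem}
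\label{thm:SC}
Let $F$ be a free product of finitely many groups, and let
$r\in F$ be a cyclically reduced element whose symmetrized set satisfies
$C'(1/6)$.
\begin{enumerate}
\item Every non-trivial element of $\nc{r}$ has length greater than
$|r|/2$.
\item If the factors are finitely generated and residually finite, then
$F/\nc{r}$ is residually finite.
\end{enumerate}
\end{theorem}

The first part follows from~\cite[Theorem V.9.3]{LS}. The second is a
theorem of Einstein and Ng~\cite[Theorem 1.1]{EN}.

\subsection{Volumes of representations}

A homomorphism $\sigma\colon\pi_1(S)\to\PSL$ determines a volume class
in $H^3(S;\R)$, which vanishes if $\sigma$ has finite image. If $S$ is a
closed three-manifold, its value on $[S]$ is denoted $\vol(\sigma)$, and
it satisfies $|\vol(\sigma)|\leq v_3\|S\|$. If $S$ is hyperbolic, then
$v_3\|S\|=\vol(S)$, and equality holds exactly when $\sigma$ is discrete
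and faithful. This is the volume rigidity theorem of Gromov, Thurston
and Goldman; see~\cite[Section 6]{Dunfield}.

\section{Proof of Theorems~\ref{thm:Main} and~\ref{thm:Volume}}
\label{sec:Proof}

\subsection{One-relator products}

Let $C=\langle x\mid x^m\rangle$ with $m\geq 2$, and let $A$ be a group.
We say that $w\in A*C$ has {\em non-zero exponent} if its image under
the projection $A*C\to C$ is non-trivial. Such an element is not
conjugate into $A$. So either it is conjugate into $C$, or it is
conjugate to a word
\begin{equation}
\label{eq:Word}
a_1x^{k_1}\cdots a_nx^{k_n},
\qquad n\geq 1,\quad a_i\in A\setminus\{1\},\quad x^{k_i}\neq 1.
\end{equation}
The image of $w$ in $A'*C$ under any homomorphism $A\to A'$ again has
non-zero exponent. Our first aim is the following.

\begin{prop}
\label{prop:Algebra}
Let $G$ be a finitely generated group, let $w\in G*C$ have non-zero
exponent, and let $q\geq 2$. Suppose that there is a surjection
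$$e\colon G\longrightarrow \Gamma=(G*C)/\nc{w^q}.$$
Then every homomorphism $G\to\PSL$ is trivial on $\ker e$. If $q\geq 7$,
so is every homomorphism from $G$ to a finite group.
\end{prop}

Let $j\colon G\to\Gamma$ be the map induced by the inclusion of the
first factor. The next lemma is a variant of the standard argument that
finitely generated linear groups are Hopfian.

\begin{lemma}
\label{lem:Chain}
Let $\Omega$ be a subgroup of $\mathrm{GL}_d(\C)$. Suppose that for all
$n\geq 0$ there are homomorphisms $\rho_n\colon G\to\Omega$ and
$\sigma_n\colon\Gamma\to\Omega$ with
$$\sigma_n\circ j=\rho_n \qquad\text{and}\qquad
\sigma_n\circ e=\rho_{n+1}.$$
Then $\rho_0$ is trivial on $\ker e$.
\end{lemma}

\begin{proof}
Choose a surjection $\pi\colon F\to G$ from a free group of finite rank,
and put $\tau_n=\rho_n\pi$. Since $e$ is onto, there is an endomorphism
$\psi$ of $F$ with $e\pi\psi=j\pi$. Then
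$$\tau_{n+1}\psi=\sigma_ne\pi\psi=\sigma_nj\pi=\tau_n.$$
Take $f\in F$ with $\pi(f)\in\ker e$. We have $\tau_n(f)=1$ for all
$n\geq 1$. Hence $\tau_n(\psi^kf)=1$ for $0\leq k<n$, while
$\tau_n(\psi^nf)=\tau_0(f)$. The sets
$$V_n=\{\tau\in\mathrm{Hom}(F,\mathrm{GL}_d(\C))\mid
\tau(\psi^kf)=1\text{ for }0\leq k<n\}$$
form a descending chain of affine algebraic sets, so $V_n=V_{n+1}$ for
large $n$. As $\tau_n\in V_n$, we conclude that $\tau_0(f)=1$.
\end{proof}

To construct the $\sigma_n$ we use two extension lemmas. The first is
the trace argument of Baumslag, Morgan and Shalen~\cite{BMS} and Fine,
Howie and Rosenberger~\cite{FHR}.

\begin{lemma}
\label{lem:Trace}
Let $G$ be a group, let $w\in G*C$ have non-zero exponent, and let
$q\geq 2$. For every $\rho\colon G\to\PSL$ there is a homomorphism
$\sigma\colon(G*C)/\nc{w^q}\to\PSL$ with $\sigma\circ j=\rho$.
\end{lemma}

\begin{proof}
Consider the image of $w$ in $\rho(G)*C$. If it is conjugate into $C$,
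we send $x$ to the identity. Otherwise we may take it to have the
form~\eqref{eq:Word}. Choose coordinates on the Riemann sphere so that
no $a_i$ fixes $\infty$, and lift the $a_i$ to $\mathrm{SL}_2(\C)$.
Their lower left entries $c_i$ are then non-zero. Let
$$X_t=\begin{pmatrix}\zeta&t\\0&\zeta^{-1}\end{pmatrix},
\qquad \zeta=\exp(\pi\sqrt{-1}/m).$$
This matrix has order $m$ in $\PSL$ for each $t\in\C$. The upper right
entry of $X_t^k$ is $s_kt$, where
$s_k=(\zeta^k-\zeta^{-k})/(\zeta-\zeta^{-1})$ is non-zero if
$m\nmid k$. So the trace of $a_1X_t^{k_1}\cdots a_nX_t^{k_n}$ is a
polynomial in $t$ of degree $n\geq 1$, with leading coefficient
$\prod_i c_is_{k_i}$. Choose $t$ so that this trace is $2\cos(\pi/q)$.
The product then has order $q$ in $\PSL$, and we set $\sigma(x)=X_t$.
\end{proof}

\begin{lemma}
\label{lem:SC}
Let $A$ be finitely generated and residually finite, let $u\in A*C$ be
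conjugate to a word of the form~\eqref{eq:Word}, and let $q\geq 7$. Then
$A'=(A*C)/\nc{u^q}$ is residually finite, the groups $A$ and $C$ embed
in $A'$, and $u$, $u^2$ and $u^3$ are non-trivial in $A'$.
\end{lemma}

\begin{proof}
We may assume that $u$ is the word~\eqref{eq:Word}. We begin by
lengthening it. Let $F=A*C*D_1*D_2*D_3$, where $D_i=\langle d_i\mid
d_i^2\rangle$. Consider the automorphism of $F$ which conjugates $C$ by
$d_1d_2d_3$ and fixes the other factors. It carries $u$ to a cyclically
reduced word $v$ of length $\ell=8n$, and so
$F/\nc{v^q}$ is isomorphic to $A'*D_1*D_2*D_3$.

An element $r$ of the symmetrized set of $v^q$ is obtained from a cyclic
permutation of $v^{\pm q}$ by possibly moving a factor of the first
letter to the end. In either case, if $b_0,b_1,\dots,b_\ell$ are the
first $\ell+1$ letters of $r$, then
$$r=b_0(b_1\cdots b_\ell)^qb_0^{-1}.$$
If $r=bc$ is semi-reduced and $|b|\geq\ell+2$, then these are also the
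first $\ell+1$ letters of $b$, so $b$ determines $r$. Thus every piece
has length at most $\ell+1$. Since $q\geq 7$ and $\ell\geq 8$, we have
$\ell+1<q\ell/6$, and $C'(1/6)$ holds. The lemma now follows from
Theorem~\ref{thm:SC}, as the non-trivial elements of the factors and the
elements $v$, $v^2$, $v^3$ have length at most $3\ell<q\ell/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Algebra}]
Let $\rho_0\colon G\to\PSL$ be given. Inductively, extend $\rho_n$ to
$\sigma_n$ by Lemma~\ref{lem:Trace}, and let
$\rho_{n+1}=\sigma_n\circ e$. As $\PSL$ is linear,
Lemma~\ref{lem:Chain} shows that $\rho_0$ is trivial on $\ker e$.

Now let $q\geq 7$, and let $\rho_0\colon G\to A_0$ be a surjection onto
a finite group. We construct residually finite groups
$A_0\subset A_1\subset\cdots$ and surjections $\rho_n\colon G\to A_n$.
Given $\rho_n$, let $w_n$ be the image of $w$ in $A_n*C$.
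\begin{itemize}
\item If $w_n$ is conjugate into $C$, let $A_{n+1}=A_n$. Define
$\sigma_n\colon\Gamma\to A_{n+1}$ to be $\rho_n$ on $G$ and trivial on
$C$.
\item Otherwise, let $A_{n+1}=(A_n*C)/\nc{w_n^q}$, and let
$\sigma_n\colon\Gamma\to A_{n+1}$ be the map induced by $\rho_n$. By
Lemma~\ref{lem:SC}, this group is residually finite and contains $A_n$.
\end{itemize}
In both cases $\sigma_n$ is onto, so $\rho_{n+1}=\sigma_n\circ e$ is
onto.

Suppose that $G$ is generated by $s$ elements. We claim that the second
case occurs at most $4s$ times. To see this we count cocycles, in the
manner of~\cite{Allcock}. If it has occurred $k$ times in the
construction of $A_n$, then
$$A_n=(A_0*C_1*\cdots*C_k)/\nc{u_1^q,\dots,u_k^q},$$
where $C_i=\langle x_i\rangle$ is a copy of $C$. By Lemma~\ref{lem:SC},
the elements $x_i$, $u_i$, $u_i^2$ and $u_i^3$ are non-trivial in $A_n$.
Choose a finite quotient $H$ of $A_n$ in which they all survive, and let
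$V=\Q[H]$ and $h=|H|$.

An element of order $t$ in $H$ fixes a subspace of $V$ of dimension
$h/t$. So the space $Z^1(C_i;V)$, which is the kernel of
$1+x_i+\dots+x_i^{m-1}$, has dimension at least $h/2$. The cocycles of a
free product form the direct sum of the cocycles of the factors, and
hence
$$\dim Z^1(A_0*C_1*\cdots*C_k;V)\geq kh/2.$$
A cocycle $c$ descends to $A_n$ provided that all the vectors
$$c(u_i^q)=(1+u_i+\dots+u_i^{q-1})\,c(u_i)$$
vanish. The $i$th vector lies in the fixed subspace of $u_i$, which has
dimension at most $h/4$. Therefore $\dim Z^1(A_n;V)\geq kh/4$. On the
other hand, $A_n$ is generated by $s$ elements, so
$\dim Z^1(A_n;V)\leq sh$. This proves the claim.

It follows that the $A_n$ are eventually equal to a single residually
finite group $A$. Choose a finite quotient $A\to\Omega$ which is
injective on $A_0$, and compose all the $\rho_n$ and $\sigma_n$ with it.
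Lemma~\ref{lem:Chain} then shows that $\rho_0$ is trivial on $\ker e$.
\end{proof}

\subsection{Knots with a reducible surgery}
\label{subsec:Reducible}

In this subsection, $E$ is an irreducible manifold whose boundary is an
incompressible torus, and $\gamma$ and $\mu$ are slopes such that
$E(\gamma)$ is reducible and $\Delta(\gamma,\mu)\geq 2$. We write
$Y=E(\mu)$, and let $K\subset Y$ be the core of the filling. By
Theorem~\ref{thm:Distance}(1), $Y$ is irreducible.

\begin{lemma}
\label{lem:Cable}
There is a triple $(E',\gamma',\mu')$ satisfying the same conditions,
with $E'(\mu')=Y$ and $E'(\gamma')\cong E(\gamma)$, such that every
essential torus in $E'$ is incompressible in $Y$. Moreover, $K$ is
homotopic to a non-zero power of the core of $E'(\mu')$.
\end{lemma}

\begin{proof}
Suppose that an essential torus $T\subset E$ compresses in $Y$. Since
$Y$ is irreducible, $T$ separates. Write $E=X\cup_TR$, with
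$\partial E\subset X$. Both pieces are irreducible with incompressible
boundary, so $T$ compresses in $X(\mu)$. By
Theorem~\ref{thm:Distance}(2), $X(\gamma)$ is irreducible. As
$X(\gamma)\cup R$ is reducible, $T$ must compress in $X(\gamma)$, which
is therefore a solid torus. Applying Theorem~\ref{thm:Distance}(2) with
the slopes exchanged, we see that $X(\mu)$ is a solid torus too.

By Theorem~\ref{thm:Distance}(3), $K$ is a cable of the core of
$X(\mu)$, and the meridians of $X(\mu)$ and $X(\gamma)$ are at distance
at least two. We replace $E$ by $R$, with these two slopes, and repeat.
The tori which occur are disjoint, essential and pairwise non-parallel
in $E$, so the process stops.
\end{proof}

\begin{prop}
\label{prop:NonHaken}
If $Y$ is not Haken, then $E(\gamma)$ is either $S^1\times S^2$ or a
connected sum of two lens spaces. In the latter case, $Y$ is not a lens
space.
\end{prop}

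\begin{proof}
By Lemma~\ref{lem:Cable}, we may assume that $E$ is atoroidal. We have
$b_1(Y)=0$, so $b_1(E)=1$, and the first statement follows from
Theorem~\ref{thm:CGLS}.

Suppose that $E(\gamma)$ is a sum of two lens spaces and that $Y$ is a
lens space. By Theorem~\ref{thm:BZ}, $E$ is Seifert fibered. Being
atoroidal and not a solid torus, it fibers over the disk with two
exceptional fibers. All fillings along slopes other than the fiber are
prime, so $\gamma$ is the fiber slope. But then $Y$ fibers over the
sphere with three exceptional fibers, the third of order
$\Delta(\gamma,\mu)$, and it is not a lens space.
\end{proof}

\begin{prop}
\label{prop:Haken}
If $Y$ is Haken, then $K$ has infinite order in $\pi_1(Y)$.
\end{prop}

\begin{proof}
Suppose not. Since $\pi_1(Y)$ is torsion-free, $K$ is null-homotopic,
and so is the knot provided by Lemma~\ref{lem:Cable}. Thus, we may
assume that every essential torus in $E$ is incompressible in $Y$.

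Cut $E$ along a maximal collection of disjoint, pairwise non-parallel
essential tori. Let $X$ be the piece containing $\partial E$, and let
$M=X(\mu)$. Then $X$ is irreducible and atoroidal. The map
$\pi_1(M)\to\pi_1(Y)$ is injective, so $K$ is null-homotopic in $M$.

Suppose first that $b_1(M)>0$. Every class in $H_2(M,\partial M)$ has
intersection number zero with $K$, so $H_2(X,\partial M)\neq 0$. In
Theorem~\ref{thm:Gabai}, the excluded slope must be $\mu$. Hence
$X(\gamma)$ is irreducible and is not a solid torus, so its boundary is
incompressible. Gluing the other pieces back, we find that $E(\gamma)$
is irreducible, a contradiction.

We are left with the case $b_1(M)=0$. Here $M$ is closed, so $E=X$ is
atoroidal and $b_1(E)=1$. Since $K$ is null-homotopic, the surjection
$\pi_1(E)\to\pi_1(Y)$ kills all of $\pi_1(\partial E)$. In particular,
it factors as
\begin{equation}
\label{eq:Factor}
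\pi_1(E)\longrightarrow\pi_1(E(\gamma))\longrightarrow\pi_1(Y).
\end{equation}
We apply Theorem~\ref{thm:CGLS}. Its first case is impossible, as
$\pi_1(Y)$ is not generated by torsion elements. Its third case is
impossible, as the longitude of a null-homologous knot is at distance
one from $\mu$.

So $E$ contains a closed, connected surface $S$ which is incompressible
in $Y$. It separates, since $b_1(Y)=0$, and its genus $g$ is at least
two, since $E$ is atoroidal. By~\eqref{eq:Factor}, $S$ is also
incompressible in $E(\gamma)$. Write $E=W\cup_SR$, with
$\partial E\subset W$. As $R$ is irreducible and $E(\gamma)$ is not,
$W(\gamma)$ is reducible. Also, $K$ is null-homotopic in $W(\mu)$.

We now replace $R$ by a manifold with more homology. Take a connected
sum of $2g+1$ copies of $S^1\times S^2$, and remove an open ball. By a
theorem of Myers~\cite{Myers}, the result contains $g$ disjoint properly
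embedded arcs whose exterior $R'$ is irreducible, has incompressible
boundary, and contains no essential torus or annulus. The boundary of
$R'$ has genus $g$, and $b_1(R')\geq 2g+1$. Glue $R'$ to $W$ along $S$.

The manifold $W\cup R'$ is irreducible. It is also atoroidal: an
incompressible torus can be isotoped off $R'$, and an incompressible
torus in $W$ is parallel to $\partial E$. The closed manifold
$W(\mu)\cup R'$ has $b_1>0$ by the Mayer--Vietoris sequence, and $K$ is
null-homotopic in it. As before, Theorem~\ref{thm:Gabai} shows that
$W(\gamma)\cup R'$ is irreducible. But a reducing sphere of $W(\gamma)$
cannot bound a ball in $W(\gamma)\cup R'$, since such a ball would
contain the incompressible surface $S$. This contradiction completes the
proof.
\end{proof}

\subsection{Conclusion of the proofs}

Both theorems use the following construction. Suppose that
$E(\gamma)\cong N\# Z$, and that the core of the filling has non-zero
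component in $H_1(Z;\Z)$. Choose a surjection from $H_1(Z;\Z)$ to a
finite cyclic group $C$ under which this component survives. We obtain
surjections
$$\pi_1(E)\longrightarrow\pi_1(N)*\pi_1(Z)\longrightarrow\pi_1(N)*C.$$
Let $\delta$ be a curve on $\partial E$ meeting $\gamma$ once, so that
$\delta$ is isotopic to the core in $E(\gamma)$. Its image
$w\in\pi_1(N)*C$ has non-zero exponent. If $\Delta(\gamma,\mu)=q$, then
$\mu=\delta^{\pm q}\gamma^k$ in $\pi_1(\partial E)$ for some $k$, so
$\mu$ maps to $w^{\pm q}$. Thus, there is a surjection
\begin{equation}
\label{eq:Surjection}
e\colon\pi_1(E(\mu))\longrightarrow(\pi_1(N)*C)/\nc{w^q}.
\end{equation}
Its kernel contains the class of $\gamma$, which is the $\pm q$th power
of the core of $E(\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Write the exterior of $K$ as $E\# Y_1$, where $E$ is irreducible and
$Y_1$ is closed. Let $\mu$ be the meridian, $\gamma$ the slope $p/q$,
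and $Y_0=E(\mu)$. Then $Y=Y_0\# Y_1$, and uniqueness of prime
decompositions gives $E(\gamma)\cong Y_0\# Z$. The knot $K\subset Y_0$
satisfies all the hypotheses of the theorem. If $Y_0\cong S^3$, then $K$
is local. So we may assume that $Y=Y_0\not\cong S^3$, and we seek a
contradiction.

Since $K$ is null-homologous, $H_1(E(\gamma))$ is isomorphic to
$H_1(Y)\oplus\Z/p$, with the last summand generated by the core of the
filling. This group is also $H_1(Y)\oplus H_1(Z)$. If the core had zero
component in $H_1(Z)$, it would generate a direct summand of $H_1(Y)$
isomorphic to $\Z/p$, contrary to hypothesis. So this component is
non-zero. In particular, $E(\gamma)$ is a non-trivial connected sum, $E$
is not a solid torus, and we are in the situation of
Subsection~\ref{subsec:Reducible}.

The manifold $Y$ must be Haken. For otherwise
Proposition~\ref{prop:NonHaken} would say that $Y\# Z$ is a sum of two
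lens spaces, and also that $Y$ is not a lens space. By
Proposition~\ref{prop:Haken}, the element $K^q$ is then non-trivial in
$G=\pi_1(Y)$. Taking $N=Y$ in~\eqref{eq:Surjection}, we get a surjection
$e\colon G\to(G*C)/\nc{w^q}$ with $K^q\in\ker e$.

If $q\geq 7$, this contradicts Proposition~\ref{prop:Algebra}, because
$G$ is residually finite.

Suppose instead that $Y$ contains no incompressible torus. It is enough
to show that each non-trivial element of $G$ survives under some
homomorphism to $\PSL$, for this again contradicts
Proposition~\ref{prop:Algebra}. By geometrization, $Y$ is hyperbolic or
Seifert fibered. In the first case $G$ embeds in $\PSL$. In the second,
$Y$ is Haken and atoroidal, so it fibers over a sphere with three cone
points and contains a horizontal surface of genus at least two. The base
is then a hyperbolic orbifold, and the fiber has infinite order in
$H_1(Y)$. So $G$ embeds in the product of a Fuchsian triangle group with
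$\Z$, and both factors embed in $\PSL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Volume}]
Let $q=\Delta(\gamma,\mu)$. By Lemma~\ref{lem:Trace}, the discrete
faithful representation of $\pi_1(N)$ extends to the target
of~\eqref{eq:Surjection}. Pulling back, we get a representation $\sigma$
of $\pi_1(E)$ which kills both $\gamma$ and $\mu$. It therefore extends
over the space $P=E\cup V_\gamma\cup V_\mu$ obtained by attaching both
filling solid tori to $\partial E$. Let $\sigma_\gamma$ and $\sigma_\mu$
be its restrictions to $E(\gamma)$ and $E(\mu)$.

In $H_3(P)$, the difference $[E(\gamma)]-[E(\mu)]$ is represented by the
lens space $V_\gamma\cup V_\mu$, on which the volume class vanishes.
Hence $\vol(\sigma_\mu)=\vol(\sigma_\gamma)$. The representation
$\sigma_\gamma$ is discrete and faithful on $\pi_1(N)$, and it has
finite image on $\pi_1(Z)$. Thus
$$\vol(N)=|\vol(\sigma_\gamma)|=|\vol(\sigma_\mu)|\leq v_3\|E(\mu)\|.$$

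Now let $E$ be irreducible and $E(\mu)$ hyperbolic. Since $E(\gamma)$
has a hyperbolic summand, Proposition~\ref{prop:NonHaken} shows that
$E(\mu)$ is Haken. By Proposition~\ref{prop:Haken}, the core of $E(\mu)$
has infinite order. Its $q$th power is killed by $\sigma_\mu$, which is
therefore not faithful. By volume rigidity, the inequality is strict.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Char}]
We have $Y_{p/q}(J)\cong Y\# S^3_{p/q}(J)$, so $K$ is local by
Theorem~\ref{thm:Main}. Regard $K$ as a knot in $S^3$. Uniqueness of
prime decompositions gives $S^3_{p/q}(K)\cong S^3_{p/q}(J)$. Every
rational slope characterizes the unknot in $S^3$ by~\cite{KMOS}, and the
trefoils and the figure eight knot by a theorem of Ozsv\'ath and
Szab\'o~\cite{OS}. So $K$ and $J$ are isotopic in $S^3$, and hence in
$Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allcock} D.~Allcock, {\em Spotting infinite groups}, Math. Proc.
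Cambridge Philos. Soc. 125 (1999), 39--42.

\bibitem{BMS} G.~Baumslag, J.~W. Morgan and P.~B. Shalen, {\em
Generalized triangle groups}, Math. Proc. Cambridge Philos. Soc. 102
(1987), 25--31.

\bibitem{BZ} S.~Boyer and X.~Zhang, {\em On Culler--Shalen seminorms and
Dehn filling}, Ann. of Math. 148 (1998), 737--801.

\bibitem{CGLS} M.~Culler, C.~McA. Gordon, J.~Luecke and P.~B. Shalen,
{\em Dehn surgery on knots}, Ann. of Math. 125 (1987), 237--300.

\bibitem{DLVW} A.~Daemi, T.~Lidman, D.~S. Vela-Vick and C.-M.~M. Wong,
{\em Ribbon homology cobordisms}, arXiv:1904.09721.

\bibitem{Dunfield} N.~M. Dunfield, {\em Cyclic surgery, degrees of maps
of character curves, and volume rigidity for hyperbolic manifolds},
Invent. Math. 136 (1999), 623--657.

\bibitem{EN} E.~Einstein and T.~Ng, {\em Relative cubulation of small
cancellation free products}, arXiv:2111.03008.

\bibitem{FHR} B.~Fine, J.~Howie and G.~Rosenberger, {\em One-relator
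quotients and free products of cyclics}, Proc. Amer. Math. Soc. 102
(1988), 249--254.

\bibitem{Gabai} D.~Gabai, {\em Foliations and the topology of
$3$-manifolds. II}, J. Differential Geom. 26 (1987), 461--478.

\bibitem{Gainullin} F.~Gainullin, {\em Heegaard Floer homology and knots
determined by their complements}, Algebr. Geom. Topol. 18 (2018),
69--109.

\bibitem{Gordon} C.~McA. Gordon, {\em Dehn surgery and satellite knots},
Trans. Amer. Math. Soc. 275 (1983), 687--708.

\bibitem{GL} C.~McA. Gordon and J.~Luecke, {\em Reducible manifolds and
Dehn surgery}, Topology 35 (1996), 385--409.

\bibitem{Hempel} J.~Hempel, {\em Residual finiteness for $3$-manifolds},
in Combinatorial group theory and topology, Ann. of Math. Stud. 111,
Princeton Univ. Press, 1987, 379--396.

\bibitem{HL} J.~Hom and T.~Lidman, {\em Dehn surgery and non-separating
two-spheres}, arXiv:2006.11249.

\bibitem{Kirby} R.~Kirby (ed.), {\em Problems in low-dimensional
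topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc.,
1997.

\bibitem{KMOS} P.~Kronheimer, T.~Mrowka, P.~Ozsv\'ath and Z.~Szab\'o,
{\em Monopoles and lens space surgeries}, Ann. of Math. 165 (2007),
457--546.

\bibitem{Lack97} M.~Lackenby, {\em Dehn surgery on knots in
$3$-manifolds}, J. Amer. Math. Soc. 10 (1997), 835--864.

\bibitem{Lack03} M.~Lackenby, {\em Exceptional surgery curves in
triangulated $3$-manifolds}, Pacific J. Math. 210 (2003), 101--163.

\bibitem{Lee} S.-J.~Lee, {\em Cosmetic crossings and the knot complement
problem}, arXiv:2611.24532.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, {\em Combinatorial group
theory}, Springer, 1977.

\bibitem{Myers} R.~Myers, {\em Excellent $1$-manifolds in compact
$3$-manifolds}, Topology Appl. 49 (1993), 115--127.

\bibitem{Ni} Y.~Ni, {\em Null-homotopic knots have Property R},
arXiv:2201.10613.

\bibitem{Oh} S.~Oh, {\em Reducible and toroidal $3$-manifolds obtained by
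Dehn fillings}, Topology Appl. 75 (1997), 93--104.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, {\em The Dehn surgery
characterization of the trefoil and the figure eight knot}, J.
Symplectic Geom. 17 (2019), 251--265.

\bibitem{Scharlemann} M.~Scharlemann, {\em Producing reducible
$3$-manifolds by surgery on a knot}, Topology 29 (1990), 481--500.

\bibitem{Wu} Y.-Q. Wu, {\em Dehn fillings producing reducible manifolds
and toroidal manifolds}, Topology 37 (1998), 95--108.

\end{thebibliography}

\end{document}
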